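\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{\bfseries(\alph*)},leftmargin=*,nosep}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\p{\partial}
\def\ep{\varepsilon}
\def\om{\omega}
\def\De{\Delta}
\def\na{\nabla}
\def\tG{\widetilde G}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\title[Global well-posedness and blow-up on spaces of immersions]
{Global well-posedness and blow-up for fractional Sobolev metrics
on spaces of immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

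\begin{abstract}
We prove that the geodesic equations of unweighted Sobolev metrics on immersions of closed manifolds $M$ of dimension two or three are globally well posed for every real order above $\dim(M)/2+1$, provided the metrics are built from iterated covariant derivatives. This proves Mumford's completeness conjecture in these dimensions and answers a question of Bauer, Maor, and Wirth. For the metrics built from powers of the Laplacian the conjecture is false: at every order there are smooth geodesics of immersed spheres which cease to exist in finite time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

Reparametrization-invariant Sobolev metrics on the space $\Imm(M,N)$ of immersions are a basic tool of shape analysis. They extend the right-invariant metrics on diffeomorphism groups which appear in hydrodynamics \cite{EM70,BHM11}. Bauer, Harms, and Michor \cite{BHM20} proved that the geodesic equation of
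\[
G^p_f(h,h)=\int_M\langle(1+\De)^ph,h\rangle\vol
\]
is locally well posed for every real $p\ge1$. Here the Laplacian and the volume form are those of the metric $g$ induced by $f$.

Mumford conjectured that Sobolev metrics of sufficiently high order are geodesically complete; see \cite[Section~1]{BMW25}. This is known for diffeomorphism groups \cite{BV17} and for closed curves \cite{BMM14,Bru15,BMM23,BHeM24}. For surfaces in $\R^n$, Bauer, Maor, and Wirth \cite{BMW25} obtained complete metrics of integer order $k\ge3$ by adding mean curvature weights to $\int_M(|h|^2+|\na^kh|^2)\vol$. They asked whether the weights are needed. They also conjectured that complete weighted metrics exist in all dimensions and for all real orders above $\dim(M)/2+1$.

\subsection*{Contribution}

We determine whether the local result of \cite{BHM20} can be made global. The answer depends on the way in which the derivatives are taken. Besides $G^p$ we consider
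\begin{equation}\label{eq:metric}
\tG^p_f(h,h)=\int_M\Big(|h|^2+\big\langle(1+\De)^{p-k}\na^kh,\na^kh\big\rangle\Big)\vol,
\qquad k=\lfloor p\rfloor .
\end{equation}
The metrics $G^p$ and $\tG^p$ have the same principal symbol, and for integer $p$ the latter is the unweighted metric of \cite{BMW25}. In simplified form, our results are the following.

\begin{theorem*}
Let $M$ be a closed connected manifold.
\begin{enumerate}
\item Suppose that $\dim(M)=2$ and $N$ is compact or Euclidean, or that $\dim(M)=3$ and $N$ is Euclidean. For every real $p>\dim(M)/2+1$, the geodesic equation of $\tG^p$ is globally well posed on smooth immersions and on immersions of class $H^p$. The latter space is metrically complete, and points in the same component are joined by a minimizing geodesic.
\item For every real $p\ge1$ and every $n\ge4$, the geodesic equation of $G^p$ on $\Imm(S^2,\R^n)$ has smooth solutions with finite maximal time of existence.
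\end{enumerate}
\end{theorem*}

These are Theorems~\ref{thm:global} and~\ref{thm:blowup}. They compare with earlier work as follows.
\begin{itemize}[leftmargin=*]
\item Part (a) removes the weights from the completeness theorem of \cite{BMW25} and extends it to fractional orders, curved targets, and dimension three. The threshold $\dim(M)/2+1$ cannot be lowered; see Remark~\ref{rem:sharp}. Every strong metric on a separable Hilbert manifold is conformal to a complete one \cite{Mai26}, but that general construction does not address a prescribed metric.
\item The passage from estimates on metric balls to completeness follows \cite{Bru15,BMW25}. The new ingredient is a Sobolev inequality on metric balls which does not come from the Michael--Simon inequality. An optimal Sobolev constant is invariant under diffeomorphisms, and modulo diffeomorphisms the variation of $g$ involves only the second derivative of the velocity. Perelman \cite{Per02} used invariant functionals of this kind to rule out collapse under the Ricci flow.
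\item Part (b) shows that the theorem of \cite{BHM20} cannot be made global at any order. Moreover, $G^p$ is metrically incomplete at arbitrarily high order for all surfaces in $\R^3$ and for all $M$ of higher dimension in codimension at least two; see Theorem~\ref{thm:incomplete}. The blow-up results for the EPDiff equation, most recently \cite{BHPV26}, concern orders below $\dim(M)/2+1$. Incompleteness at all orders was known for open curves \cite{BMM23}.
\end{itemize}
We do not decide the completeness of $\tG^p$ at the critical order, for $\dim(M)\ge4$, or for curved targets when $\dim(M)=3$. For surfaces in $\R^3$ we prove metric incompleteness of $G^p$, but we do not construct a smooth geodesic which blows up.

\section{Sobolev immersions}

\subsection{Setting}\label{sec:setting}
In Sections 2--4, $M$ is a closed connected manifold of dimension $m\in\{2,3\}$, and $N\subseteq\R^n$ is a properly embedded submanifold with bounded second fundamental form. By Nash's embedding theorem this covers all closed Riemannian manifolds. If $m=3$, we assume $N=\R^n$. We fix $p>m/2+1$ and set
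\[
k=\lfloor p\rfloor,\qquad \sigma=p-k,\qquad s=\min(1,p-2).
\]
As $s>m/2-1$, we can fix $q\in(m,\infty)$ with $m(1/2-1/q)<s$. Then $H^s\subset L^q$, and $\alpha:=1-m/q$ satisfies $0<\alpha<s+1-m/2$.

The space $\Imm^p(M,N)$ of $H^p$ immersions is open in the closed Hilbert submanifold $H^p(M,N)$ of $H^p(M,\R^n)$. We give $N\times\R^n=TN\oplus TN^\perp$ the direct sum of the Levi-Civita and normal connections. An immersion $f$ then induces a metric connection $\na$ on $\R^n$-valued tensor fields, and $\De=\na^*\na\ge0$. Thus \eqref{eq:metric} makes sense for all $\R^n$-valued $h$, and we write $\|h\|_f^2=\tG^p_f(h,h)$. The norms $\|\cdot\|_b$ are the $L^b$ norms of the induced metric $g$. In Sections 2 and 4, the norms of $H^l$ and $W^{j,q}$ refer to a fixed background metric on $M$, with covariant derivative $\p$.

Let $\Phi$ stand for any smooth function of the $1$-jet $j^1f$, defined on injective jets. Then
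\begin{equation}\label{eq:nabla}
\na=\p+\Gamma,\qquad \Gamma=\Phi+\Phi\,\p^2f,\qquad
\na^2h=\p^2h+(\Phi+\Phi\,\p^2f)(h,\p h),
\end{equation}
and on tensors of rank zero $\Gamma$ does not contain $\p^2f$.

\subsection{Module properties}\label{sec:module}
Multiplication $H^{s_1}\times H^{s_2}\to H^{s_3}$ is bounded if $s_1+s_2\ge0$, $\min(s_1,s_2)\ge s_3$, and $s_1+s_2-s_3>m/2$; see \cite[Theorem~2.3]{BHM20}. Multiplication is also bounded $L^q\times H^{m/q}\to L^2$ and $W^{1,q}\times H^\gamma\to H^\gamma$ for $\gamma\in[0,1]$. Composition with a smooth function is a smooth operation on $W^{1,q}$ and on $H^l$ for $l>m/2$. It is bounded on bounded sets of maps with values in a fixed compact subset of its domain.

On $L^2$ and $H^1$, respectively, consider the forms
\[
\mathfrak b_f(U,V)=\int_M\langle U,V\rangle\vol,\qquad
\mathfrak a_f(U,V)=\mathfrak b_f(U,V)+\mathfrak b_f(\na U,\na V).
\]
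They depend smoothly on the immersion $f\in W^{2,q}$, and they define $1+\De$ for non-smooth $f$. Since $m/q<1$, the form $\mathfrak a_f$ is coercive on $H^1$. Interpolation gives
\begin{equation}\label{eq:equiv}
C^{-1}\|U\|_{H^\gamma}\le\|(1+\De)^{\gamma/2}U\|_2\le C\|U\|_{H^\gamma},
\qquad 0\le\gamma\le1 .
\end{equation}
The constant is uniform as long as
\begin{equation}\label{eq:bounded}
\text{$j^1f$ stays in a compact set of injective jets, and $\|f\|_{W^{2,q}}$ is bounded.}
\end{equation}

\begin{lemma}[Smoothness of the metric]\label{lem:smooth}
The quadratic form $Q_f(U)=\|(1+\De)^{\sigma/2}U\|_2^2$ on $H^\sigma$ depends smoothly on the immersion $f\in W^{2,q}$. The form $\tG^p_f$ on $H^p$ depends smoothly on $f\in\Imm^p(M,N)$.
\end{lemma}

\begin{proof}
We may assume $\sigma>0$ in the first statement. By the spectral theorem,
\[
Q_f(U)=\frac{\sin\pi\sigma}{\pi}\int_0^\infty\lambda^{\sigma-2}J_\lambda(U)\,d\lambda,
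\qquad
J_\lambda(U)=\min_{V\in H^1}\ \mathfrak a_f(V,V)+\lambda\mathfrak b_f(U-V,U-V).
\]
Fix $f_0$, with forms $\mathfrak a_0,\mathfrak b_0$, minimum $J^0_\lambda(U)$, and minimizer $V_0$. Let $\mathfrak a,\mathfrak b$ be complex symmetric bilinear forms within distance $1/2$ of $\mathfrak a_0,\mathfrak b_0$, in the norms defined by $\mathfrak a_0,\mathfrak b_0$. The critical point $V_0+W$ of the corresponding functional solves
\[
(\mathfrak a+\lambda\mathfrak b)(W,\cdot)=-\mathfrak a(V_0,\cdot)+\lambda\mathfrak b(U-V_0,\cdot).
\]
By Lax--Milgram, $W$ is holomorphic in $(\mathfrak a,\mathfrak b)$, and $(\mathfrak a_0+\lambda\mathfrak b_0)(W,\overline W)\le CJ_\lambda^0(U)$. So the critical value is holomorphic and bounded by $CJ^0_\lambda(U)$, uniformly in $\lambda$. By \eqref{eq:equiv}, the integral is a bounded holomorphic function of $(\mathfrak a,\mathfrak b)$ with values in the quadratic forms on $H^\sigma$. This proves the first statement. The second follows because $f\mapsto\na^k\in L(H^p,H^\sigma)$ is smooth by \eqref{eq:nabla} and \ref{sec:module}.
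\end{proof}

\begin{lemma}[Norm estimates]\label{lem:norms}
Let $f$ and $h$ be smooth.
\begin{enumerate}
\item If $0\le\gamma\le1$ and $j+\gamma\le p$, then $\|(1+\De)^{\gamma/2}\na^jh\|_2\le C\|h\|_f$, where $C$ depends only on $m$ and $p$.
\item Assume \eqref{eq:bounded} and a bound on $\|f\|_{H^l}$, where $m/2+1<l\le p$. With $l'=\min(l+1,p)$, one has $\|h\|_{H^l}+\|\na^2h\|_{H^{l'-2}}\le C\|h\|_f$.
\end{enumerate}
In particular, $\tG^p$ is a smooth strong Riemannian metric on $\Imm^p(M,N)$.
\end{lemma}

\begin{proof}
(a) Integration by parts gives $\|\na^jh\|_2^2\le\sqrt m\,\|\na^{j-1}h\|_2\|\na^{j+1}h\|_2$. Hence $\|\na^jh\|_2\le C(\|h\|_2+\|\na^kh\|_2)$ for $j\le k$, and the claim follows.

(b) For $0\le\gamma\le l-2$ and small $\delta>0$, the module properties give $\|\Gamma U\|_{H^\gamma}\le C\|U\|_{H^{\gamma+1-\delta}}$. By interpolation and absorption,
\[
\|U\|_{H^{\gamma+1}}\le C\big(\|\na U\|_{H^\gamma}+\|U\|_2\big).
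\]
For $U$ of rank zero this holds up to $\gamma=l-1$. For $j=\lfloor l'\rfloor$, part (a) and \eqref{eq:equiv} bound $\na^jh$ in $H^{l'-j}$. The displayed inequality then bounds successively $\na^{j-1}h,\dots,\na^2h$, the last one in $H^{l'-2}$. Two further applications bound $\na h$ in $H^{l-1}$ and $h$ in $H^l$.

The final statement follows from (b) with $l=p$, by density and Lemma~\ref{lem:smooth}.
\end{proof}

\section{Sobolev inequalities along paths of immersions}

This section shows that a Sobolev inequality cannot degenerate along a path of finite length. All metrics are smooth, all norms are intrinsic, and no bound on the curvature is assumed.

\subsection{Sobolev constants}
For a Riemannian metric $g$ on $M$ define
\[
Y(g)=\inf_{u\ne0}\frac{\|du\|_2^2+\|u\|_2^2}{\|u\|_4^2}\quad(m=2),
\qquad
Y(g)=\inf_{|\Omega|>0}\frac{|\p\Omega|+|\Omega|}{|\Omega|^{3/4}}\quad(m=3),
\]
where $u\in H^1$ and $\Omega$ has finite perimeter. Both problems are subcritical, so the infima are attained. For $m=2$ there is a smooth positive minimizer. For $m=3$ a minimizer is $M$ itself or an isoperimetric region, and therefore has smooth boundary \cite{Mor03}. We call $g$ \emph{$(\kappa,r)$-regular} if
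\[
Y(\rho^{-2}g)\ge\kappa\qquad\text{for all }0<\rho\le r.
\]
The Ladyzhenskaya inequality ($m=2$) and the isoperimetric inequality ($m=3$) show that every metric is $(\kappa,1)$-regular for some $\kappa>0$. Constants in this section may depend on $\kappa$, on the exponents, and on $N$, but not on $g$.

\begin{lemma}[Sobolev inequalities for sections]\label{lem:sobolev}
Let $g$ be $(\kappa,r)$-regular with $r\le1$, and let $U$ be a section of a Euclidean vector bundle with a metric connection. If $2\le b<\infty$ and $m(1/2-1/b)<\gamma\le1$, then
\[
\|U\|_b\le Cr^{-m(1/2-1/b)}\|(1+\De)^{\gamma/2}U\|_2 .
\]
Moreover, $\|U\|_\infty\le C(r)(\|U\|_q+\|\na U\|_q)$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. For $m=2$, regularity says $\kappa\|u\|_4^2\le\rho\|du\|_2^2+\rho^{-1}\|u\|_2^2$. The choice $\rho=\|u\|_2/\|u\|_{H^1}$ gives $\kappa\|u\|_4^2\le2\|u\|_2\|u\|_{H^1}$.

For $m=3$ put $v_0=(\kappa/2)^4$. If $|\Omega|\le v_0$, the choice $\rho^3=|\Omega|/v_0$ gives $|\p\Omega|\ge v_0^{1/3}|\Omega|^{2/3}$. Hence for all $\Omega$,
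\begin{equation}\label{eq:iso}
v_0^{1/3}|\Omega|^{2/3}\le|\p\Omega|+|\Omega|.
\end{equation}
By the coarea formula $\|u\|_{3/2}\le C\|u\|_{W^{1,1}}$, and thus $\|u\|_6\le C\|u\|_{H^1}$.

In both cases H\"older's inequality yields the Nash inequality
\[
\|u\|_2^{2+4/m}\le C\|u\|_{H^1}^2\|u\|_1^{4/m}.
\]
It implies $\|e^{-\tau(1+\De)}\|_{L^2\to L^\infty}\le C\tau^{-m/4}$ on functions \cite[Section~2.4]{Dav89}. The same holds on sections because $|e^{-\tau\De}U|\le e^{-\tau\De}|U|$ \cite{HSU80}. Interpolate with $\|e^{-\tau(1+\De)}\|_{L^2\to L^2}\le e^{-\tau}$ and integrate against $\tau^{\gamma/2-1}d\tau$ to obtain the first claim.

For the second, normalize $\|U\|_q+\|\na U\|_q=1$, put $A_\lambda=\{|U|>\lambda\}$, and choose $b$ with $1/2-1/m<1/b<1/2-1/q$. The first claim, applied to $(|U|-\lambda)_+$, gives
\[
(\lambda'-\lambda)|A_{\lambda'}|^{1/b}\le C|A_\lambda|^{1/2-1/q},\qquad\lambda'>\lambda>0.
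\]
As $|A_1|\le1$ and $b(1/2-1/q)>1$, De Giorgi's iteration shows that $|A_\lambda|=0$ for $\lambda\ge C$.
\end{proof}

The next lemma is needed in dimension three. It prevents a Hessian from concentrating in a thin slab.

\begin{lemma}[Hessians on slabs]\label{lem:slab}
Let $m=3$, so that $s>1/2$. For every metric, every smooth function $\psi$, and all $a>0$ and $c\in\R$,
\[
\int_{\{|\psi-c|\le a\}}|d\psi|\,|\na^2\psi|^2\vol+\int_{\{|d\psi|\le a\}}|\na^2\psi|^3\vol
\le Ca\,\|(1+\De)^{s/2}\na^2\psi\|_2^2,
\]
where $C$ depends only on $s$.
\end{lemma}

\begin{proof}
Let $F$ be smooth on $[0,1]$, and let $t_1<t_2<\dots$ be points in one level set of $F$, or in one level set of $F'$. By Rolle's theorem $F''$ has a zero in each interval $[t_i,t_{i+2}]$. These intervals overlap at most twice. The oscillation of $F''$ on each of them is controlled by its Gagliardo $H^s$ seminorm there, or by $\|F'''\|_{L^2}$ there if $s=1$. Therefore $\sum_iF''(t_i)^2\le C\|F''\|_{H^s(0,1)}^2$. Integration over the levels gives
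\[
\int_{\{|F-c|\le a\}}|F'|\,|F''|^2\,dt+\int_{\{|F'|\le a\}}|F''|^3\,dt\le Ca\|F''\|^2_{H^s(0,1)}.
\]
Apply this to $F=\psi\circ\gamma_v$, where $\gamma_v$ is the geodesic with initial unit vector $v$, and integrate over the unit tangent bundle $SM$. The geodesic flow preserves the Liouville measure. The spherical means of $|d\psi(v)|\,|\na^2\psi(v,v)|^2$ and $|\na^2\psi(v,v)|^3$ are comparable to $|d\psi|\,|\na^2\psi|^2$ and $|\na^2\psi|^3$. So the integrated left-hand side controls the left-hand side in the lemma.

Again by invariance of the measure, $V\mapsto V(\dot\gamma_v,\dot\gamma_v)$ maps $L^2$ to $L^2(SM;L^2(0,1))$ and $H^1$ to $L^2(SM;H^1(0,1))$, with universal bounds. Interpolation, applied to $V=\na^2\psi$, controls the right-hand side.
\end{proof}

\begin{lemma}[First variation of the Sobolev constant]\label{lem:variation}
Consider a smooth path of immersions with velocity $h$, and let $0<\rho\le r\le1$. Suppose that at some time $g$ is $(\kappa,r)$-regular, $Y(\rho^{-2}g)\le3\kappa$, and $\p_tY(\rho^{-2}g)$ exists. Then
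\[
|\p_tY(\rho^{-2}g)|\le C\min(1,\rho^\alpha r^{-2})\,\|h\|_f .
\]
\end{lemma}

\begin{proof}
Let $U^i$ be the Euclidean components of $\na h$, and let $\odot$ denote the symmetrized tensor product. Then $\p_tg=2\sum_iU^i\odot df^i$. Since $N$ has bounded second fundamental form, $|\na U^i|\le|\na^2h|+C|\na h|$. Lemmas~\ref{lem:norms}(a) and~\ref{lem:sobolev} give
\[
\|\na U^i\|_q\le Cr^{-m(1/2-1/q)}\|h\|_f.
\]
From now on we work with the rescaled metric $\rho^{-2}g$, which is $(\kappa,1)$-regular. Its variation is a sum of $n$ terms $2U\odot d\phi$, with $U=U^i/\rho$ and $\phi=f^i/\rho$. In the rescaled metric,
\begin{equation}\label{eq:scaled}
|d\phi|\le1,\qquad\|\na U\|_q\le C\rho^\alpha r^{-m(1/2-1/q)}\|h\|_f .
\end{equation}
The derivative of $Y$ equals the derivative of the defining quotient at a fixed minimizer. We estimate the contribution of each term $2U\odot d\phi$. Note that we may add a constant to $\phi$.

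\medskip\noindent\textbf{(a) Dimension two.}
Let $u>0$ be a minimizer with $\|u\|_4=1$, so that $\De u+u=Yu^3$ and $\|u\|_{H^1}^2=Y$. By Lemma~\ref{lem:sobolev}, $\|u\|_b\le C(b)$ for all $b\in[2,\infty)$, and hence $\|\De u\|_2\le C$. The variation of the quotient in the direction $\dot g$ is $-\int\langle T,\dot g\rangle\vol$, where
\[
T=du\otimes du-\tfrac12\big(|du|^2+u^2-\tfrac Y2u^4\big)g,\qquad \dv T=0 .
\]
We claim that
\begin{equation}\label{eq:claim}
\Big|\int T(U,d\phi)\vol\Big|\le C\|\na U\|_q.
\end{equation}
By \eqref{eq:scaled} this gives the bound $C(\rho/r)^\alpha\|h\|_f$, which suffices.

First we localize. Normalize $\int u^4\phi\vol=0$. The second variation at $u$ gives $3Y\int u^4\phi^2\vol\le\|u\phi\|_{H^1}^2$. The equation for $u$ gives
\[
\|u\phi\|_{H^1}^2=Y\int u^4\phi^2\vol+\int u^2|d\phi|^2\vol.
\]
Thus $\|u\phi\|_{H^1}^2\le\frac32\|u\|_2^2$, and so $\|\phi u\|_2+\|\phi\,du\|_2\le C$.

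By homogeneity it suffices to bound the integral in \eqref{eq:claim} by $C$ when $W=|\na U|$ satisfies $\|W\|_q\le1$. Put
\[
\tfrac1b=\tfrac12-\tfrac1q,\qquad \eta=\min\big((|U|-1)_+,1\big),\qquad Z=\eta^{b-1}W|du| .
\]
Then $|(1-\eta^b)U|\le2$ and $|\na(\eta^bU)|\le C\eta^{b-1}W$. Split $U=(1-\eta^b)U+\eta^bU$ and integrate the second part by parts, using $\dv T=0$:
\begin{align*}
\Big|\int T(U,d\phi)\vol\Big|
&\le C\|T\|_1+C\|\phi\,du\|_2\|Z\|_2+C\|\phi u\|_2\|W\|_q\|u+u^3\|_b\\
&\le C(1+\|Z\|_2).
\end{align*}

It remains to bound $Z$. On $\{\eta>0\}$ let $e_1=U^\sharp/|U|$, and complete it to an oriented orthonormal frame $(e_1,e_2)$. If $M$ is not orientable, this step takes place on the orientation cover. We have $|\na e_i|\le W$. The Lipschitz functions $w_j=\eta^b\,du(e_j)$, extended by zero, satisfy
\[
e_iw_j=\eta^b\,\na^2u(e_i,e_j)+O(Z).
\]
Since $\int dw_1\wedge dw_2=0$,
\begin{align*}
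\|dw_1\|_2^2+\|dw_2\|_2^2
&=\|e_1w_1+e_2w_2\|_2^2+\|e_1w_2-e_2w_1\|_2^2\\
&\le C\big(\|\De u\|_2^2+\|Z\|_2^2\big).
\end{align*}
Hence $w=\eta^b|du|$ satisfies $\|w\|_{H^1}\le C(1+\|Z\|_2)$. Now $Z=Ww^{1-1/b}|du|^{1/b}$, so H\"older's inequality and Lemma~\ref{lem:sobolev} give
\[
\|Z\|_2\le\|W\|_q\,\|w\|_{2(b-1)}^{1-1/b}\,\|du\|_2^{1/b}\le C(1+\|Z\|_2)^{1-1/b}.
\]
Therefore $\|Z\|_2\le C$, and \eqref{eq:claim} is proved.

\medskip\noindent\textbf{(b) Dimension three.}
Here $U=d\psi$ with $\psi=h^i/\rho$. Let $\Omega$ be a minimizer and $\Sigma=\p\Omega$. From $Y\le3\kappa$ and \eqref{eq:iso} we get $C^{-1}\le|\Omega|\le C$ and $|\Sigma|\le C$.

Let $E$ be a superlevel set of a smooth function, with smooth boundary transverse to $\Sigma$. Minimality gives
\[
2|\p E\cap\Omega|\ge Y\big(|\Omega\cap E|^{3/4}+|\Omega\setminus E|^{3/4}-|\Omega|^{3/4}\big)
\ge c\min\big(|\Omega\cap E|,|\Omega\setminus E|\big).
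\]
It also gives $|\p(\Omega\setminus E)|\ge|\Sigma|\,|\Omega\setminus E|/|\Omega|$, and hence
\[
|\Sigma\cap E|\le|\p E\cap\Omega|+C|E\cap\Omega|.
\]
By Cheeger's argument \cite{Che70} and the coarea formula, these two inequalities imply
\begin{equation}\label{eq:PT}
\|\xi-\bar\xi\|_{L^2(\Omega)}\le C\|d\xi\|_{L^2(\Omega)},\qquad
\int_\Sigma\xi^2\le C\int_\Omega|\xi|\big(|\xi|+|d\xi|\big)
\end{equation}
for Lipschitz functions $\xi$, where $\bar\xi$ is the mean over $\Omega$. Normalizing $\bar\phi=0$, we see that $\phi$ is bounded in $L^2(\Omega)$ and $L^2(\Sigma)$.

The variation of the quotient in the direction $\dot g$ is bounded by $C(\int_\Sigma|\dot g|+\int_\Omega|\dot g|)$. By minimality it vanishes when $\dot g$ is a Lie derivative of the metric. The tensor $2\,d\psi\odot d\phi$ differs from the Lie derivative along $\phi\na\psi$ by $-2\phi V$, where $V=\na^2\psi$. So its contribution is at most $C(\|V\|_{L^2(\Sigma)}+\|V\|_{L^2(\Omega)})$.

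Put $A=\|\De^{s/2}V\|_2$. Scaling and Lemma~\ref{lem:norms}(a) give
\[
A\le C\rho^{s-1/2}\|h\|_f\le C\rho^\alpha\|h\|_f.
\]
Decompose $V=\sum_{j\ge0}V_j$ spectrally, with $\sqrt\De\le1$ on $V_0$ and $2^{j-1}<\sqrt\De\le2^j$ on $V_j$. By \eqref{eq:PT}, $\|V_j\|_{L^2(\Sigma)}\le C2^{j(1/2-s)}A$ for $j\ge1$. Moreover, $\|\na V_0\|_2\le A$ and $\|V-V_0\|_2\le A$. If $\theta$ denotes the mean of $|V_0|$ over $\Omega$, then \eqref{eq:PT} yields
\[
\big\||V|-\theta\big\|_{L^2(\Omega)}\le CA,\qquad
\|V\|_{L^2(\Sigma)}+\|V\|_{L^2(\Omega)}\le C(\theta+A).
\]
It remains to bound $\theta$ in two ways. First, \eqref{eq:scaled} gives
\[
\theta\le C(A+\|V\|_q)\le C\rho^\alpha r^{-2}\|h\|_f.
\]

Second, we show $\theta\le C\|h\|_f$. We may assume that $\theta$ exceeds a large multiple of $A$. Let $\zeta=|d\psi|$. By \eqref{eq:PT} and Chebyshev's inequality, there is a subset of $\Omega$ of measure at least $|\Omega|/2$ on which
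\[
|V|\ge\theta/2,\qquad|\zeta-\bar\zeta|\le C_1\theta,\qquad|\psi-\bar\psi|\le C_1(\bar\zeta+\theta).
\]
Apply Lemma~\ref{lem:slab} to $h^i$ in the original metric. In dimension three each of its two integrals, divided by the corresponding $a$, is invariant under our rescaling. So in the rescaled metric both integrals are at most $Ca\|h\|_f^2$. If $\bar\zeta\le2C_1\theta$, the second integral with $a=3C_1\theta$ gives $\theta^3\le C\theta\|h\|_f^2$. Otherwise $\zeta\ge\bar\zeta/2$ on the subset, and the first integral with $a=C_1(\bar\zeta+\theta)$ gives $\bar\zeta\theta^2\le C\bar\zeta\|h\|_f^2$. In both cases $\theta\le C\|h\|_f$.
\end{proof}

\begin{theorem}[Non-collapsing]\label{thm:noncollapse}
For every smooth immersion $f_0$ and every $L>0$ there are $\kappa,r>0$ with the following property. Along every smooth path which starts at $f_0$ and has $\tG^p$-length at most $L$, the induced metrics are $(\kappa,r)$-regular.
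\end{theorem}

\begin{proof}
Choose $\kappa$ such that $g(0)$ is $(3\kappa,1)$-regular. Let $\ell(t)$ be the length of the path up to time $t$, and put $r(t)=\exp(-e^{K\ell(t)})$ with $K$ to be chosen. For $0<\rho\le r\le1/e$ we have
\[
\min(1,\rho^\alpha r^{-2})\le C\,\frac{\log(1/r)}{\log(1/\rho)}.
\]
Indeed, this is clear if $\rho\ge r^{4/\alpha}$, and otherwise $\rho^\alpha r^{-2}\le\rho^{\alpha/2}$.

Suppose that $g(t')$ is $(\kappa,r(t'))$-regular for all $t'\le t$, and fix $\rho\le r(t)$. The function $\min(3\kappa,Y(\rho^{-2}g))$ is Lipschitz in time and starts at $3\kappa$. By Lemma~\ref{lem:variation},
\[
Y(\rho^{-2}g(t))\ge3\kappa-\frac{C}{\log(1/\rho)}\int_0^{\ell(t)}e^{K\ell}\,d\ell\ge3\kappa-\frac CK .
\]
With $K=C/\kappa$, the metric $g(t)$ is $(2\kappa,r(t))$-regular. A $C^0$-small change of $g$ changes $Y(\rho^{-2}g)$ by a factor close to one, uniformly in $\rho$. So the set of $t$ satisfying the supposition is open and closed, and we may take $r=\exp(-e^{KL})$.
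\end{proof}

\section{Global well-posedness}

We now convert the intrinsic Sobolev inequalities into bounds in the fixed $H^p$ norm.

\begin{lemma}[Estimates on metric balls]\label{lem:balls}
On every metric ball in $(\Imm^p(M,N),\tG^p)$, the jets $j^1f$ lie in a compact set of injective jets, $\|f\|_{H^p}$ is bounded, and $\|h\|_{H^p}\le C\|h\|_f$ for all $h$.
\end{lemma}

\begin{proof}
We may assume that the center $f_0$ is smooth. Any path from $f_0$ can be approximated, together with its length, by smooth paths from $f_0$: mollify $f-f_0$ and project to $N$. By Lemma~\ref{lem:smooth} it therefore suffices to prove uniform estimates for smooth $h$ along smooth paths of length at most $L$.

Theorem~\ref{thm:noncollapse} and Lemmas~\ref{lem:norms}(a) and~\ref{lem:sobolev} give
\[
\|h\|_\infty+\|\na h\|_\infty+\|\na^2h\|_q\le C\|h\|_f .
\]
Take $h=f_t$ and use $|\p_tg|_g\le C|\na f_t|$. It follows that $f$ is bounded and that $g$ is uniformly equivalent to $g(0)$. Hence $j^1f$ stays in a compact set of injective jets, and $\|h\|_{C^1}\le C\|h\|_f$. Now \eqref{eq:nabla} gives
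\begin{equation}\label{eq:tame}
\|h\|_X\le C(1+\|f\|_X)\|h\|_f
\end{equation}
for $X=W^{2,q}$. Whenever \eqref{eq:tame} holds, Gronwall's lemma with $h=f_t$ bounds $\|f\|_X$, and then $\|h\|_X\le C\|h\|_f$. In particular, \eqref{eq:bounded} holds.

Next, $\Phi\cdot(h,\p h)$ is bounded by $C\|h\|_f$ in $W^{1,q}$, which acts on $H^s$ by multiplication. By \eqref{eq:equiv} and Lemma~\ref{lem:norms}(a), $\|\na^2h\|_{H^s}\le C\|h\|_f$. So \eqref{eq:nabla} gives \eqref{eq:tame} for $X=H^{2+s}$. Note that $2+s>m/2+1$.

Finally, suppose that $f$ is bounded in $H^l$ with $m/2+1<l<p$, and let $l'=\min(l+1,p)$. By Lemma~\ref{lem:norms}(b), $\Phi\cdot(h,\p h)$ is bounded by $C\|h\|_f$ in $H^{l-1}$, which acts on $H^{l'-2}$ by multiplication. The same lemma bounds $\na^2h$ in $H^{l'-2}$. So \eqref{eq:tame} holds for $X=H^{l'}$. After finitely many steps we reach $X=H^p$.
\end{proof}

\begin{theorem}[Global well-posedness and completeness]\label{thm:global}
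In the setting of \ref{sec:setting}, the following statements hold for every real $p>m/2+1$.
\begin{enumerate}
\item The space $(\Imm^p(M,N),\tG^p)$ is metrically complete.
\item For every $j\in\{0,1,2,\dots,\infty\}$ and every initial condition in $T\Imm^{p+j}(M,N)$, there is a unique geodesic in $\Imm^{p+j}(M,N)$, defined for all $t\in\R$. It depends smoothly on $t$ and on the initial condition.
\item Any two points in the same component of $\Imm^p(M,N)$ are joined by a minimizing geodesic.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) On each metric ball, Lemma~\ref{lem:balls} for a larger ball bounds the $H^p$ distance by a multiple of the geodesic distance. Thus a Cauchy sequence converges in $H^p$, and its limit is an immersion into $N$ by the same lemma. As the metric is strong, the sequence also converges in the geodesic distance.

(b) A smooth strong metric has a smooth spray, and metric completeness implies geodesic completeness \cite[Chapter~VIII]{Lan99}. So there is a smooth global flow $F_t$ on $T\Imm^p(M,N)$. It commutes with $\Diff(M)$.

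For $j>0$ we use the argument of Ebin and Marsden \cite{EM70}; see also \cite{Bru17}. Extend $F_t$ equivariantly to an open subset of $H^p(M,\R^{2n})$ by means of a tubular retraction onto $TN$. Suppose that $(t,v)\mapsto F_t(v)$ is smooth at the level $H^l$. For $v\in H^{l+1}$ and a smooth vector field $X$ on $M$, differentiating the equivariance along the flow of $X$ gives
\[
X\big(F_t(v)\big)=dF_t(v)(Xv)\in H^l.
\]
The right-hand side is smooth in $(t,v)\in\R\times H^{l+1}$. Taking finitely many $X$ which span $TM$, we see that the flow is smooth at the level $H^{l+1}$. Induction proves (b), including $j=\infty$.

(c) Let $f_i$ be an energy-minimizing sequence of paths with the given endpoints. By Lemma~\ref{lem:balls} it is bounded in $H^1([0,1],H^p)$. A subsequence converges weakly in this space, and uniformly in $H^{p-\delta}$, to a path $f$ in $\Imm^p(M,N)$. Here $\delta>0$ is so small that $H^{p-\delta}\subset W^{2,q}$.

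By \ref{sec:module}, the operator $\na^k\in L(H^{p-\delta},H^{\sigma-\delta})$ depends continuously on the immersion in $H^{p-\delta}$. The fields $\na^k\p_tf_i$, formed with the connection of $f_i$, are bounded in $L^2([0,1],H^\sigma)$. They therefore converge weakly to $\na^k\p_tf$. By Lemma~\ref{lem:smooth}, the forms $Q_{f_i(t)}$ converge in norm to $Q_{f(t)}$, uniformly in $t$, and so do the forms $\mathfrak b_{f_i(t)}$. Hence the energy is lower semicontinuous along the sequence, and $f$ is a minimizing geodesic.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $1\le p<m/2+1$, and let $\iota\colon S^m\to\R^{m+1}$ be the unit sphere. The ray $\{r\iota:r>0\}$ is a component of the fixed point set of an isometric action of $O(m+1)$, and hence a geodesic when parametrized by arc length. By scaling, $\tG^p_{r\iota}(\iota,\iota)\le Cr^{m-2p}$ for $r\le1$. So this geodesic shrinks to a point in finite time.
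\end{remark}

\section{Blow-up for powers of the Laplacian}

In this section the target is Euclidean and the metric is $G^p$. The difference to $\tG^p$ is that $G^p$ does not see the derivatives of a harmonic velocity field. We first use this to construct short paths to branched immersions.

\begin{theorem}[Metric incompleteness]\label{thm:incomplete}
Let $M$ be closed and connected of dimension $m$, where $m=2<n$ or $3\le m\le n-2$. Every component of $\Imm(M,\R^n)$ contains a path which converges in $C^\infty$ to a non-immersion and has finite $G^p$-length for every $p\ge0$. In particular, no component of $(\Imm^p(M,\R^n),G^p)$ is metrically complete for $p>m/2+1$.
\end{theorem}

\begin{proof}
Consider the rescaled Enneper surfaces
\[
F_\ep(z)=\big(\ep^2z-\bar z^3/3,\ \ep\operatorname{Re}z^2\big)\in\mathbb C\times\R,\qquad|z|\le1.
\]
They are harmonic and conformal, with induced metric $(\ep^2+|z|^2)^2|dz|^2$. Let $\chi$ be a cut-off function which equals $1$ for $|z|\le1/2$ and $0$ near $|z|=1$, and put $\widetilde F_\ep=F_0+\chi(F_\ep-F_0)$. For small $\ep_0$ and $0\le\ep\le\ep_0$, this is an immersion except at $(\ep,z)=(0,0)$.

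We use the Smale--Hirsch theorem \cite{Hir59}: in positive codimension, a regular homotopy of the restriction of an immersion to a compact smooth subdomain extends to a regular homotopy of the immersion. Also, all immersions of a disc in positive codimension are regularly homotopic. So for $m=2$, every component contains an immersion which equals $\widetilde F_{\ep_0}$ on a disc.

For $m\ge3$, first deform the immersion to be linear on a ball. This ball contains a copy of $D^2\times S^{m-2}$, and the maps
\[
(z,\xi)\mapsto\big(z_1/2,\ \tau z_2/2,\ 0,\ (1+(1-\tau)z_2/2)\xi\big)\in\R^3\times\R^{m-1},\qquad0\le\tau\le1,
\]
deform its standard embedding into a product with the unit sphere $\iota$. Hence every component contains an immersion which equals $\widetilde F_{\ep_0}\times\iota$ on this copy.

Now decrease $\ep$ to zero, keeping the rest of $M$ fixed. The velocity $h$ is harmonic where $|z|<1/2$, and elsewhere the geometry depends smoothly on $\ep\in[0,\ep_0]$. Therefore $(1+\De)^jh$ is uniformly bounded for every integer $j\ge0$, and the length is finite. For $p>m/2+1$, the metric $G^p$ is strong on $\Imm^p(M,\R^n)$ by \cite[Lemma~3.1(e)]{BHM20}. So the path has no limit in the geodesic distance.
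\end{proof}

To obtain a smooth geodesic with a similar behavior, we write the geodesic equation in terms of the momentum. Let $p\ge1$ and $\varphi(\tau)=\tau^{p-1}e^{-\tau}/\Gamma(p)$. Then $(1+\De)^{-p}=\int_0^\infty\varphi(\tau)e^{-\tau\De}d\tau$, and $\varphi'\in L^1(0,\infty)$.

\begin{lemma}[Geodesic equation]\label{lem:geodesic}
Let $f$ be a smooth geodesic of $G^p$ in $\Imm(M,\R^n)$, where $\dim(M)=2$. Put $u=f_t$, $v=(1+\De)^pu$, and $v^\tau=e^{-\tau\De}v$. There is a smooth symmetric tensor field $T$, depending naturally on $(g,v)$, such that
\begin{gather*}
\p_t(v\vol)=-\big(df(\dv T)+\langle T,\na df\rangle\big)\vol,\qquad
\dv T=\langle v,du\rangle,\\
\Tr T=-\int_0^\infty\!\!\int_0^\infty\varphi'(\tau+\tau')\langle v^\tau,v^{\tau'}\rangle\,d\tau\,d\tau' .
\end{gather*}
In particular, $\langle v,df\rangle\vol$ is constant in time.
\end{lemma}

\begin{proof}
Regard $\int\langle(1+\De)^pu,u\rangle\vol$ as a function of $g$ and $u$, and write its variation in $g$ as $\int\langle T,\dot g\rangle\vol$. Applying Duhamel's formula to $(1+\De)^{-p}$, one finds
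\begin{multline*}
T=\tfrac12\langle v,u\rangle g+\iint\varphi(\tau+\tau')\Big(-dv^\tau\odot dv^{\tau'}\\
+\tfrac12\big(\langle dv^\tau,dv^{\tau'}\rangle-\langle v^\tau,\De v^{\tau'}\rangle\big)g\Big)\,d\tau\,d\tau',
\end{multline*}
where the $\R^n$ indices are contracted. This is smooth. Take the trace, use $\De v^{\tau'}=-\p_{\tau'}v^{\tau'}$, and integrate by parts in $\tau'$. The boundary term cancels $\langle v,u\rangle$, and the formula for $\Tr T$ follows.

Invariance under $\Diff(M)$ gives $\dv T=\langle v,du\rangle$. The Euler--Lagrange equation states that $\p_t\int\langle v,h\rangle\vol=\int\langle T,df\odot dh\rangle\vol$ for all time-independent $h$, which is the first formula. The last statement follows from the first two formulas.
\end{proof}

\subsection{Equivariant spheres}\label{sec:spheres}
Write $S^2=\{(w,\varsigma)\in\mathbb C\times\R:|w|^2+\varsigma^2=1\}$, with $w=e^{i\theta}\sech x$ and $\varsigma=-\tanh x$. We consider smooth maps to $\mathbb C^2$ of the form
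\[
h=\big(h_1(x)e^{i\theta},\,h_2(x)e^{2i\theta}\big),\qquad h_1\text{ real and odd},\quad h_2\text{ real and even},
\]
and identify $h$ with its profile $(h_1,h_2)$. These maps are the fixed points of a group of isometries of $G^p$. By the uniqueness in \cite[Theorems~4.4 and~4.6]{BHM20}, geodesics with initial data of this form keep it. By symmetry it suffices to work on $x\le0$. There $h_j$ is $\om^j$ times a smooth function of $\om^2$, where $\om=e^x$.

Let $\Lambda=\operatorname{diag}(1,2)$, $R=|\Lambda f|$, and $\eta=|f_x|/R$. Define $y(t,x)$ by $y_x=\eta$ and $y(t,0)=0$. Then
\[
g=R^2(dy^2+d\theta^2),\qquad|f_y|=R,\qquad\De=R^{-2}(\Lambda^2-\p_y^2).
\]
Time derivatives are always taken at fixed $x$. We put
\begin{gather*}
\nu=(-f_{2,y},f_{1,y})/R,\qquad\beta=f_{yy}\cdot\nu,\qquad\lambda=\p_t\log\eta,\\
D=f_y-\Lambda f,\qquad E=u_y-\Lambda u,\qquad\ep(t)=\lim_{x\to-\infty}f_1/\om.
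\end{gather*}
An immersion has $\ep\ne0$. From $\p_t\p_y=\p_y\p_t-\lambda\p_y$ and $D\cdot f_y=|D|^2/2$ we get
\begin{equation}\label{eq:kin}
\begin{aligned}
\lambda&=(E\cdot f_y+\Lambda u\cdot D)/R^2,&
\p_t|D|^2&=2E\cdot D-\lambda|D|^2,\\
\p_t\nu&=-(u_y\cdot\nu)f_y/R^2,&
\p_t\beta+2\lambda\beta&=u_{yy}\cdot\nu-(u_y\cdot\nu)R_y/R .
\end{aligned}
\end{equation}
If $v$ is initially normal, it stays normal by Lemma~\ref{lem:geodesic}, so that $v\vol=\mu\,\nu\,dx\,d\theta$ for a function $\mu$. By symmetry $T=\operatorname{diag}(T_1,T_2)$ in the frame $\p_y/R,\p_\theta/R$. The lemma becomes
\begin{equation}\label{eq:dyn}
\p_t\mu=-\eta\big(T_1\beta-T_2\,\Lambda^2f\cdot\nu\big),\qquad
\p_y(R^2T_1)=RR_y\Tr T+R^2\,v\cdot u_y .
\end{equation}

\begin{theorem}[Blow-up of smooth geodesics]\label{thm:blowup}
Let $p\ge1$, and let $\chi(x)\ge0$ be smooth and even, supported in $[-3,3]$, and equal to $1$ on $[-2,2]$. For all sufficiently small $\ep_0>0$, the geodesic of $G^p$ in $\Imm(S^2,\mathbb C^2)$ with the smooth initial data
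\[
f(0)=\big(\varsigma w(\ep_0/2+|w|^2),\,w^2\big),\qquad
v(0)=\chi\cdot(-f_{2,x},f_{1,x})
\]
has maximal forward time of existence at most $C\ep_0$. The same holds in $\R^n\supseteq\mathbb C^2$ for every $n\ge4$.
\end{theorem}

\begin{proof}
The last statement follows from the first by reflection symmetry and uniqueness. Initially we have $f_2=\sech^2x\ge\om^2$, $\ep=\ep_0$, and $|f_x-\Lambda f|\le C\om^3$. The profile is regular, uniformly in $\ep_0\le1/2$ on compact $x$-intervals. Hence $f(0)$ is an immersion with $\eta\ge c$, $|\eta-1|\le C\om$, $|D|\le C\om^3$, and
\[
|\beta|=\eta^{-2}|(f_{xx}-f_x)\cdot\nu|\le C\om^2.
\]
The function $\mu(0)\ge0$ is bounded, vanishes for $x\le-3$, and is at least $c$ on $[-2,-1]$. All these constants are independent of $\ep_0$.

We use a continuity argument. Assume that on $[0,t_*]$, where $t_*\le\ep_0^{2/3}$, and for all $x\le0$,
\begin{equation}\label{eq:boot}
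\begin{gathered}
K^{-1}\le\eta\le K,\qquad|y-x|\le K,\qquad K^{-1}\le f_2/\om^2\le K,\\
|D|\le K\om^3,\qquad|\mu-\mu(0)|\le\ep_0^{1/2}\om^4,\qquad\ep\le1 .
\end{gathered}
\end{equation}
Here $K$ is fixed so that the first four conditions hold initially with $K/2$. Constants below depend on $K$, $p$, and $\chi$, but not on $\ep_0$ or $t_*$. Put $\zeta=\om/(\ep+\om)$, so that $\om/2\le\zeta\le1$.

\medskip\noindent\textbf{(a) The metric.}
Since $\p_y(e^{-y}f_1)=e^{-y}D_1$, we have $f_1=\ep'e^y+O(\om^3)$, with $\ep'$ comparable to $\ep$. Together with $R\ge2f_2\ge c\om^2$, this shows
\[
R\simeq\om(\ep+\om)=\om^2/\zeta .
\]
In particular, $|v|=|\mu|/(\eta R^2)\le C\zeta^2$. By symmetry, $R\le Ce^y$ on the whole line.

\medskip\noindent\textbf{(b) The velocity.}
For $0\le\delta\le1$, the function $W=e^y(e^{2y}+\delta^2+c\tau)^{-1/2}$ satisfies $W-W_{yy}\ge W^3$ and $\p_\tau W=-\frac c2e^{-2y}W^3$. For small $c$ it is therefore a supersolution of both components of the heat equation. The components of $v^\tau$ vanish at the poles. The maximum principle with $\delta=\ep$ gives
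\[
|v^\tau|\le C\min(\zeta,\om\tau^{-1/2}).
\]
Integrating against $\varphi$, we obtain $|u|\le C\om$. Since $(1+\De)^{1-p}v$ is either $v$ or an average of the $v^\tau$, we also obtain $|\De u|\le C\zeta$. Lemma~\ref{lem:geodesic} gives
\[
|\Tr T|\le C\om^2\iint|\varphi'(\tau+\tau')|(\tau\tau')^{-1/2}\,d\tau\,d\tau'\le C\om^2 .
\]
Next, $E_y+\Lambda E=-R^2\De u=O(\om^3)$, and $E$ is bounded. Integration from $-\infty$ gives $|E|\le C\om^3$. Integration of $\p_y(e^{-2y}u_2)=e^{-2y}E_2$ from $y=0$ gives $|u_2|\le C\om^2$. As $|\nu_1|=|2f_2+D_2|/R\le C\zeta$, we conclude with \eqref{eq:kin} that
\begin{equation}\label{eq:rates}
|u_y\cdot\nu|\le C\om\zeta,\qquad|\lambda|\le C\zeta^2,\qquad|\p_t\nu|\le C\zeta^2/\om .
\end{equation}

\medskip\noindent\textbf{(c) The speed at the pole.}
Let $\bar v=\mu(0)\nu(0)/(\eta R^2)$. By \eqref{eq:boot} and \eqref{eq:rates}, $|v-\bar v|\le C\ep_0^{1/2}$. The supersolution with $\delta=0$ gives
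\[
|(1+\De)^{-p}(v-\bar v)|\le C\ep_0^{1/2}\om.
\]
The function $-\bar v_1$ is odd, nonnegative for $x<0$, and at least $c$ for $x\in[-2,-1]$. On odd first components, the heat flow is the Dirichlet heat flow on $y<0$, which preserves positivity. With $j=\lceil p\rceil$ we have $\varphi(\tau)\ge c\tau^{j-1}e^{-2\tau}$. So $(1+\De)^{-p}(-\bar v_1)\ge c(2+\De)^{-j}(-\bar v_1)$ for $x<0$.

The function $\xi=(2+\De)^{-1}F$ solves $-\xi_{yy}+(1+2R^2)\xi=R^2F$. The Dirichlet Green function of this equation on $y<0$ dominates that of the fixed operator $-\p_y^2+1+Ce^{2y}$. The latter is at least $ce^y$ at points with $x\le-1$, for sources with $x\in[-2,-1]$. Thus, if $F\ge0$ and $F\ge c$ on $[-2,-1]$, then $\xi\ge0$ and $\xi\ge c'\om$ for $x\le-1$. Iterating $j$ times, we find $u_1\le-c\om$ for $x\le-1$, provided $\ep_0$ is small. Consequently,
\begin{equation}\label{eq:speed}
\p_t\ep\le-c,\qquad\p_t\zeta\ge c\zeta^2/\om,\qquad\int_0^t\zeta^2\,dt'\le\min(t,C\om).
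\end{equation}

\medskip\noindent\textbf{(d) The curvature.}
We have $f_y-f=D+(0,f_2)=O(\om^2)$. Hence
\[
|\Lambda^2f\cdot\nu|=|(\Lambda^2f-f_y)\cdot\nu|\le C\om^2,\qquad|R_y/R-1|\le C\zeta.
\]
Moreover, $u_{yy}-u_y=(0,2u_2)-E-R^2\De u=O(\om^2)$. By \eqref{eq:kin} and \eqref{eq:rates},
\[
|\p_t\beta+2\lambda\beta|\le C(\om^2+\om\zeta^2).
\]
As $\lambda$ is bounded, \eqref{eq:speed} gives $|\beta|\le C\om^2$.

\medskip\noindent\textbf{(e) The momentum.}
Let $X=|\mu-\mu(0)|/\om^4$ and $X^*(t,x)=\sup_{x'\le x}X(t,x')$. Integrate the second equation in \eqref{eq:dyn} from the pole. We use $|R_y|\le2R$, $R^2v\,dy=\mu\nu\,dx$, and the fact that $\mu(0)$ is supported where $\om\simeq1$. The result is
\[
R^2|T_1|\le CR^2\om^2+CX^*\om^5\zeta,\qquad\text{so}\qquad
|T_1|+|T_2|\le C(\om^2+X^*\om\zeta^3).
\]
The first equation in \eqref{eq:dyn}, step (d), and \eqref{eq:speed} now give
\[
|\p_t\mu|/\om^4\le C+C_1X^*\p_t\zeta .
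\]
Let $S$ be the supremum of $Xe^{-2C_1\zeta}$ over $t\le t_*$ and $x\le0$. Since $\zeta$ increases with $x$, we have $X^*\le Se^{2C_1\zeta}$. Integration in time gives $X\le Ct_*+\frac12Se^{2C_1\zeta}$. Hence $S\le2Ct_*$, and $X\le C\ep_0^{2/3}$.

\medskip\noindent\textbf{(f) Conclusion.}
By \eqref{eq:kin}, \eqref{eq:rates}, \eqref{eq:speed}, and the bounds on $u_2$ and $E$,
\begin{gather*}
|\log\eta-\log\eta(0)|\le C\sqrt{t\om},\qquad|y-y(0)|\le C\sqrt t,\\
|f_2-f_2(0)|\le Ct\om^2,\qquad|D|\le|D(0)|+Ct\om^3,\qquad\ep\le\ep_0 .
\end{gather*}
Together with (e), this improves every inequality in \eqref{eq:boot} by a definite margin if $\ep_0$ is small.

Along a smooth geodesic, the functions $\eta$, $y-x$, $f_2/\om^2$, $D/\om^3$, and $\mu/\om^4$ extend continuously in $(t,\om)$ to $\om=0$. This follows from the form of smooth profiles at the pole, where $\eta=1+O(\om^2)$ and $\mu=\eta R^2v_2/\nu_2$ with $\nu_2\to1$. Therefore \eqref{eq:boot} holds as long as the geodesic exists and $t\le\ep_0^{2/3}$. On this interval $0<\ep(t)\le\ep_0-ct$ by \eqref{eq:speed}. Since $\ep_0/c<\ep_0^{2/3}$ for small $\ep_0$, the geodesic does not exist beyond time $\ep_0/c$.
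\end{proof}

\begin{thebibliography}{99}

\bibitem{BHPV26}
M.~Bauer, K.~Habermann, S.~C. Preston, and J.~Valletta.
Breakdown of smooth solutions to the subcritical, fractional EPDiff equation.
arXiv:2612.06552, 2026.

\bibitem{BHM11}
M.~Bauer, P.~Harms, and P.~W. Michor.
Sobolev metrics on shape space of surfaces.
\emph{J. Geom. Mech.}, 3(4):389--438, 2011.

\bibitem{BHM20}
M.~Bauer, P.~Harms, and P.~W. Michor.
Fractional Sobolev metrics on spaces of immersions.
\emph{Calc. Var. Partial Differential Equations}, 59, 2020. arXiv:1909.08657.

\bibitem{BHeM24}
M.~Bauer, P.~Heslin, and C.~Maor.
Completeness and geodesic distance properties for fractional Sobolev metrics on spaces of immersed curves.
\emph{J. Geom. Anal.}, 34(7):214, 2024.

\bibitem{BMM23}
M.~Bauer, C.~Maor, and P.~W. Michor.
Sobolev metrics on spaces of manifold-valued curves.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 24(4):1895--1948, 2023.

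\bibitem{BMW25}
M.~Bauer, C.~Maor, and B.~Wirth.
Completeness of reparametrization-invariant Sobolev metrics on the space of surfaces.
arXiv:2512.01566, 2025.

\bibitem{Bru15}
M.~Bruveris.
Completeness properties of Sobolev metrics on the space of curves.
\emph{J. Geom. Mech.}, 7(2):125--150, 2015.

\bibitem{Bru17}
M.~Bruveris.
Regularity of maps between Sobolev spaces.
\emph{Ann. Global Anal. Geom.}, 52(1):11--24, 2017.

\bibitem{BMM14}
M.~Bruveris, P.~W. Michor, and D.~Mumford.
Geodesic completeness for Sobolev metrics on the space of immersed plane curves.
\emph{Forum Math. Sigma}, 2:e19, 2014.

\bibitem{BV17}
M.~Bruveris and F.-X. Vialard.
On completeness of groups of diffeomorphisms.
\emph{J. Eur. Math. Soc.}, 19(5):1507--1544, 2017.

\bibitem{Che70}
J.~Cheeger.
A lower bound for the smallest eigenvalue of the Laplacian.
In \emph{Problems in Analysis}, pages 195--199. Princeton University Press, 1970.

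\bibitem{Dav89}
E.~B. Davies.
\emph{Heat Kernels and Spectral Theory}.
Cambridge University Press, 1989.

\bibitem{EM70}
D.~G. Ebin and J.~E. Marsden.
Groups of diffeomorphisms and the motion of an incompressible fluid.
\emph{Ann. of Math.}, 92:102--163, 1970.

\bibitem{HSU80}
H.~Hess, R.~Schrader, and D.~A. Uhlenbrock.
Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds.
\emph{J. Differential Geom.}, 15:27--37, 1980.

\bibitem{Hir59}
M.~W. Hirsch.
Immersions of manifolds.
\emph{Trans. Amer. Math. Soc.}, 93:242--276, 1959.

\bibitem{Lan99}
S.~Lang.
\emph{Fundamentals of Differential Geometry}.
Springer, 1999.

\bibitem{Mai26}
L.~Maier.
On conformal flexibility of completeness and minimizing geodesics on Hilbert manifolds.
arXiv:2607.24508, 2026.

\bibitem{Mor03}
F.~Morgan.
Regularity of isoperimetric hypersurfaces in Riemannian manifolds.
\emph{Trans. Amer. Math. Soc.}, 355:5041--5052, 2003.

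\bibitem{Per02}
G.~Perelman.
The entropy formula for the Ricci flow and its geometric applications.
arXiv:math/0211159, 2002.

\end{thebibliography}

\end{document}
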